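\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{Gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

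\begin{document}

\title{Frobenius modules and the free parameters of a degenerating variation of Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattani and Fernandez identified the maximally unipotent variations of Hodge structure with split Hodge-Tate limit with the solutions of a graded part of the WDVV equations. We extend their correspondence to arbitrary limiting mixed Hodge structures, and we determine when the equations can be solved in terms of arbitrary convergent power series, for a very general Frobenius algebra of each weight and each number of generators.
\end{abstract}

\maketitle
\markboth{FROBENIUS MODULES AND FREE PARAMETERS}{FROBENIUS MODULES AND FREE PARAMETERS}

\section{Introduction}

The genus zero Gromov-Witten invariants of a Calabi-Yau manifold of dimension $k$ deform the action of $H^{1,1}$ on $\oplus H^{p,p}$. Where the series converge, the deformed action is the connection of a variation of Hodge structure near a maximally unipotent boundary point. Cattani and Fernandez \cite[Theorem 4.1]{CF} proved an abstract form of this fact together with its converse: the germs of polarized variations of weight $k$ over $(\Delta^*)^r$ that are maximally unipotent, with a Hodge-Tate limit split over $\R$, correspond to the quantum potentials on framed Frobenius modules.

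For $k=3$ this is a classification, because the potential is an arbitrary convergent power series. That case goes back to Deligne \cite{D} and Pearlstein \cite{P} and, at an interior point, to Bryant and Griffiths \cite{BG}. For $k\ge4$ and $r\ge2$, however, the potential has many components, which must satisfy a graded part of the WDVV equations. This system is nonlinear and usually overdetermined, and the correspondence does not say what its solutions are. The later work of Fernandez and Pearlstein \cite{FP}, Hertling and Manin \cite{HM} and Reichelt \cite{R} starts from a solution and unfolds it to a Frobenius manifold. The closest results we know on the solutions themselves are those of Carlson and Toledo \cite{CT}, for interior points in weight two, and the integrability of infinitesimal variations at infinity \cite{FC}.

We improve the correspondence in two ways. First, we drop the Hodge-Tate and splitting hypotheses, and we weaken maximal unipotency to the invertibility of the logarithmic Kodaira-Spencer map, which is exactly the condition for canonical coordinates to exist. This needs only small changes to the argument of \cite{CF}.

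Second, and this is the substance of the paper, we solve the equations. Call a module \emph{free} if its potentials are parametrized by the convergent solutions of the linearized equations (Definition~\ref{def:free}); these are series whose coefficients can be chosen independently. One would like every module to be free, as in weight three. That is false, and our main result, Theorem~\ref{th:main}, finds the exact range in which it is true for the Frobenius algebra of a very general form of degree $k$ in $r$ variables. The number of arbitrary functions of $r$ variables on which the variation depends is as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccc}
 & k=3 & k=4 & k=5 & k=6 & k=7 & k\ge8\text{ even} & k\ge9\text{ odd}\\ \hline
r=1 & 1&1&2&2&3& k/2-1 & (k-1)/2\\
r=2 & 1&2&3&4&5& k-2 & k-2\\
r=3 & 1&3&3&4^*&2^*& - & 1\\
r\ge4 & 1&r&1&-&1& - & 1
\end{array}
\end{equation}
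A dash means that the equations are obstructed. An asterisk means that they can be solved formally, but that small divisors can make the solution diverge. In particular, in every odd weight and for $r\ge4$, the whole variation is given by one arbitrary function, whose $k$-th derivatives are the quantum corrections to the Yukawa coupling. We also prove freeness under explicit hypotheses for modules of weight four, and for two-parameter modules of any weight. The latter include those of the Calabi-Yau hypersurfaces in $\PP^a\times\PP^b$. We do not describe all the potentials on an obstructed module.

After recalling the asymptotic description of variations in \S\ref{sec:hodge}, we extend the correspondence in \S\ref{sec:corr}. In \S\ref{sec:free} we expand the equations in power series and isolate the free part of a solution, and in \S\ref{sec:two} we treat two-parameter variations. In \S\ref{sec:symbol} we replace the WDVV equations by a smaller system, which we use in \S\ref{sec:general} to prove the main theorem.

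\section{Local variations}\label{sec:hodge}

We refer to \cite{S,CKS} and \cite[\S2]{CF} for the material recalled here.

A \emph{local variation} is a germ at the origin of a real polarized variation of Hodge structure over $(\Delta^*)^r\times\Delta^{n-r}$, with unipotent monodromy, weight $k\ge3$, and Hodge types $(p,k-p)$, $0\le p\le k$. We write $q_1,\dots,q_n$ for the coordinates, and put $z_j:=\log(q_j)/2\pi i$ for $j\le r$ and $z_j:=q_j$ for $j>r$.

Let $V$ be the reference fiber, $Q$ its polarization, and $\fg$ the Lie algebra of the isometry group of $Q$. Let $\{N_1,\dots,N_r;F\}$ be the nilpotent orbit and $I^{*,*}$ the canonical bigrading of its limiting mixed Hodge structure. As in \cite[\S3]{FP}, we keep only the first index:
\begin{equation}\label{eq:grading}
V_{2p}\ :=\ \bigoplus_s I^{k-p,s}.
\end{equation}
Then $F^{k-p}=V_0\oplus\dots\oplus V_{2p}$, and $Q$ pairs $V_{2p}$ with $V_{2k-2p}$. Let $\fp_{-a}\subset\fg$ consist of the elements that raise degrees by $2a$, and let $\fg_-:=\oplus_{a\ge1}\fp_{-a}$. The map $X\mapsto\exp(X)F$ identifies $\fg_-$ with a neighborhood of $F$ in the manifold of isotropic flags, and the period map takes the form
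\[
\Phi\ =\ \exp\Bigl(\sum_{j\le r}z_jN_j\Bigr)\exp(\Gamma(q))\,F\ =\ \exp(X)\,F,
\]
where $\Gamma$ is holomorphic, $\fg_-$-valued, and vanishes at the origin. By horizontality, the $\fp_{-1}$-component $X_{-1}=\sum_{j\le r}z_jN_j+\Gamma_{-1}$ satisfies
\begin{equation}\label{eq:integrability}
dX_{-1}\wedge dX_{-1}\ =\ 0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 2.2]{CF}}]\label{th:local}
Fix any nilpotent orbit. Every germ of a holomorphic $\fp_{-1}$-valued map $\Gamma_{-1}$ that vanishes at the origin and satisfies \eqref{eq:integrability} comes from a unique local variation with that nilpotent orbit.
\end{theorem}

\begin{definition}
A local variation is \emph{versal} if $V_0=\C e$ is a line and the values at the origin of $(\partial X_{-1}/\partial z_j)\,e$, $1\le j\le n$, form a basis of $V_2$. The coordinates are \emph{canonical} if $X_{-1}e=\sum_jz_jT_j$ for a constant basis $T_1,\dots,T_n$ of $V_2$.
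\end{definition}

Versality means that $h^{k,0}=1$ and that the logarithmic Kodaira-Spencer map is invertible. It is clearly necessary for the existence of canonical coordinates, and it is also sufficient. Indeed, complete the vectors $T_j:=N_je$, $j\le r$, to a basis, and write $\Gamma_{-1}e=\sum g_jT_j$. Then the functions $q_j\exp(2\pi ig_j)$, $j\le r$, and $g_j$, $j>r$, are coordinates; they give the same $F$ and the same $X$, so they are canonical.

\section{Frobenius modules and the correspondence}\label{sec:corr}

A \emph{Frobenius module} of weight $k$ \cite[Definition 3.1]{CF} is a graded $\sym V_2$-module $V=\oplus_{p=0}^kV_{2p}$, with a generator $e$ of the line $V_0$ and a nondegenerate symmetric form $\CB$ pairing $V_{2p}$ with $V_{2k-2p}$, such that the operators $L_u:=u\,*$, $u\in V_2$, are $\CB$-symmetric and satisfy $L_ue=u$. Put $Q(a,b):=(-1)^p\CB(a,b)$ for $a\in V_{2p}$; this differs from the convention of \cite{CF} by the sign $(-1)^k$. Define $F$ and $\fp_{-a}$ from the grading as in \S\ref{sec:hodge}. Then $\fp_{-1}$ is the space of $\CB$-symmetric operators of degree two. We set
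\[
\fs\ :=\ \{\gamma\in\fp_{-1}:\gamma e=0\}.
\]

\begin{definition}
A \emph{framing of rank $r$} is a basis $T_1,\dots,T_n$ of $V_2$ together with a real structure on $V$ for which $Q,L_{T_1},\dots,L_{T_r}$ are real, $\{L_{T_1},\dots,L_{T_r};F\}$ is a nilpotent orbit, and \eqref{eq:grading} holds.
\end{definition}

When $r=n$, the limit is Hodge-Tate and split over $\R$, and $e$ is real, this is a framed real Frobenius module in the sense of \cite[Proposition 3.3]{CF}.

Write $v\in V$ as $\sum v_p$ with $v_p\in V_{2p}$, and put $v_1=\sum z_jT_j$. Define $q_j$ from $z_j$ as in \S\ref{sec:hodge}, and let $\fa_i$ be the ideal $(q_1,\dots,q_r)+(q_{r+1},\dots,q_n)^i$ of $\C\{q\}$. For $k\ge4$ we consider functions
\begin{equation}\label{eq:potential}
\phi_\hbar(v)\ =\ \CB(\psi(q),v_{k-2})+\frac12\sum_{p=2}^{k-3}\CB(\Psi(q)v_p,v_{k-1-p}),
\end{equation}
with $\psi\in V_4\otimes\fa_3$ and $\Psi\in\fp_{-1}\otimes\fa_2$. For $k=3$ we take $\phi_\hbar\in\fa_4$. In both cases the formula
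\[
\CB(\Xi a,b)\ :=\ \partial_a\partial_b\phi_\hbar,\qquad a\in V_{2p},\ b\in V_{2k-2-2p},
\]
defines an element $\Xi\in\fs\otimes\fa_2$, the \emph{Hessian} of $\phi_\hbar$.

\begin{definition}
The function $\phi_\hbar$ is a \emph{quantum potential} if the deformed multiplications $\theta_u:=L_u+\partial_u\Xi$ satisfy the graded WDVV equations
\begin{equation}\label{eq:wdvv}
[\theta_u,\theta_w]\ =\ 0\qquad\text{for all }u,w\in V_2.
\end{equation}
\end{definition}

For $r=n$ this is \cite[Definition 3.4]{CF}, except that we omit the cubic classical term, which the module determines.

\begin{theorem}\label{th:corr}
The formula $X_{-1}=\sum_{j\le n}z_jL_{T_j}+\Xi$ gives a bijection between the isomorphism classes of
\begin{itemize}
\item Frobenius modules of weight $k$ with a framing of rank $r$ and a quantum potential, and
\item versal local variations of weight $k$ over $(\Delta^*)^r\times\Delta^{n-r}$, with canonical coordinates and a nonzero vector $e\in F^k$.
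\end{itemize}
Moreover, $\phi_\hbar\mapsto\Xi$ is a bijection from the quantum potentials to the solutions of \eqref{eq:wdvv} in $\fs\otimes\fa_2$.
\end{theorem}

\begin{proof}
We begin with the last assertion. A closed form $\eta=\sum\eta_jdz_j$ with coefficients in $\fa_i$, $i\ge1$, has a unique primitive in $\fa_{i+1}$. To see this, expand $\eta$ in monomials $q^\beta$ in $q_1,\dots,q_r$. If $\beta_j\ne0$, a primitive of the term of exponent $\beta$ is its $dz_j$-coefficient divided by $2\pi i\beta_j$. In the term of exponent zero the coefficients of $dz_1,\dots,dz_r$ are constant, hence zero, and the Poincar\'e lemma applies. The sum of these primitives converges.

Let $\Xi$ solve \eqref{eq:wdvv}. Applying that equation to $e$ gives $(\partial_u\Xi)w=(\partial_w\Xi)u$. Hence $\sum\Xi(T_j)\,dz_j$ is closed, and $\Xi u=\partial_u\psi$ for a unique $\psi\in V_4\otimes\fa_3$. If $k\ge4$, then $\Xi$ is the Hessian of \eqref{eq:potential} with $\Psi=\Xi$, and of no other function of that form. If $k=3$, the symmetry of $\Xi$ shows that $\sum\CB(\psi,T_j)\,dz_j$ is closed, and its primitive is $\phi_\hbar$.

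Given a framed module and a potential, \eqref{eq:wdvv} is the equation \eqref{eq:integrability} for the stated $X_{-1}$, so Theorem~\ref{th:local} gives a local variation. Since $X_{-1}e=\sum z_jT_j$, it is versal and its coordinates are canonical.

Conversely, take a versal variation in canonical coordinates and grade $V$ by \eqref{eq:grading}. The operators $\partial X_{-1}/\partial z_j\in\fp_{-1}$ are holomorphic, commute, and send $e$ to $T_j$. Their values at the origin define a Frobenius module with $L_{T_j}=N_j$ for $j\le r$, which is therefore framed. The difference $\Xi:=X_{-1}-\sum z_jL_{T_j}$ lies in $\fs\otimes\fa_2$ and solves \eqref{eq:wdvv}. The two constructions are mutually inverse by the uniqueness in Theorem~\ref{th:local}.
\end{proof}

\begin{remark}
The potentials do not depend on the real structure. Thus the results below apply equally to limits that do not split over $\R$, such as that of the mirror quintic, where the term in $\zeta(3)$ found in \cite{CDGP} prevents the splitting.
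\end{remark}

\section{Free parameters}\label{sec:free}

From now on $r=n$. We identify $\beta\in\C^r$ with the linear form $2\pi i\sum\beta_jz_j$ on $V_2$, so that $\partial_uq^\beta=\beta(u)q^\beta$. An \emph{exponent} is a nonzero element of $\N^r$, and $|\beta|:=\sum\beta_j$. A \emph{formal solution} is a series $\Xi=\sum\gamma_\beta q^\beta$, indexed by the exponents and with $\gamma_\beta\in\fs$, that satisfies \eqref{eq:wdvv}.

The coefficient of $q^\beta$ in $[\theta_u,\theta_w]$ is
\[
\beta(w)[L_u,\gamma_\beta]-\beta(u)[L_w,\gamma_\beta]+\sum_{\beta'+\beta''=\beta}\beta'(u)\beta''(w)[\gamma_{\beta'},\gamma_{\beta''}].
\]
As this is alternating in $u$ and $w$, it suffices to test it for $w\in\ker\beta$. Then $\beta''(w)=-\beta'(w)$, and after symmetrizing the sum the whole expression is divisible by $\beta(u)$. Thus \eqref{eq:wdvv} is equivalent to
\begin{equation}\label{eq:mode}
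[L_w,\gamma_\beta]\ =\ -\frac12\sum_{\beta'+\beta''=\beta}\beta'(w)\,[\gamma_{\beta'},\gamma_{\beta''}]\qquad\text{for all }\beta\text{ and all }w\in\ker\beta.
\end{equation}
This is an abstract form of the divisor relations behind the reconstruction theorems of \cite{KM,LP}. For $\beta\in\C^r\setminus\{0\}$ put
\[
H_\beta\ :=\ \{\gamma\in\fs:[L_w,\gamma]=0\text{ for all }w\in\ker\beta\}.
\]
Following Kuranishi's method in deformation theory, choose a Hermitian norm $\|\cdot\|_\beta$ on $\fs$ for each exponent, and let $h_\beta$ be the orthogonal projection of $\gamma_\beta$ to $H_\beta$. We call $h=\sum h_\beta q^\beta$ the \emph{free part} of $\Xi$. By \eqref{eq:mode} and induction on $|\beta|$, a formal solution is determined by its free part.

\begin{definition}\label{def:free}
The module is \emph{unobstructed} if every series $\sum h_\beta q^\beta$ with $h_\beta\in H_\beta$ is the free part of a formal solution. It is \emph{free} if, in addition, the norms can be chosen so that a formal solution converges exactly when its free part does. It is \emph{free on $d$ functions} if, moreover, $\dim H_\beta=d$ for all exponents.
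\end{definition}

The first condition says that each solution modulo a power of the maximal ideal extends to the next power, so it does not depend on the norms. If $V$ is free on $d$ functions, then orthonormal bases of the $H_\beta$, for a fixed norm, identify the variations with module $V$ with the $d$-tuples of convergent power series vanishing at the origin.

\begin{proposition}\label{prop:conv}
Let $V$ be any framed Frobenius module.
\begin{enumerate}
\item There is a nonzero quantum potential on $V$ if and only if $H_\beta\ne0$ for some exponent $\beta$.
\item Suppose that $\dim H_\beta$ is the same for all nonzero $\beta\in\R_{\ge0}^r$, and use one norm for all exponents. Then a formal solution converges if and only if its free part does.
\end{enumerate}
\end{proposition}

\begin{proof}
A nonzero coefficient $\gamma_\beta$ of a solution with $|\beta|$ minimal lies in $H_\beta$. Conversely, $\gamma q^\beta$ solves \eqref{eq:mode} for every $\gamma\in H_\beta$. This proves (1).

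In (2), the maps $\gamma\mapsto(w\mapsto[L_w,\gamma])$, with $w\in\ker\beta$, have constant rank on the compact simplex $|\beta|=1$. Hence $\|\gamma_\beta-h_\beta\|$ is at most a fixed multiple of the maximum of $\|[L_w,\gamma_\beta]\|$ over the unit vectors $w\in\ker\beta$. For such $w$,
\[
|\beta'(w)|=|\beta''(w)|\ \le\ C\min(|\beta'|,|\beta''|)\ \le\ 2C\,|\beta'||\beta''|/|\beta|.
\]
So $b_\beta:=|\beta|\,\|\gamma_\beta\|$ and $\eta_\beta:=|\beta|\,\|h_\beta\|$ satisfy, with a new constant,
\begin{equation}\label{eq:majorant}
b_\beta\ \le\ \eta_\beta+C\sum_{\beta'+\beta''=\beta}b_{\beta'}b_{\beta''}.
\end{equation}
If $\eta=\sum\eta_\beta q^\beta$ converges, then $\sum b_\beta q^\beta$ is majorized by the holomorphic solution of $b=\eta+Cb^2$ with $b(0)=0$. The converse is clear.
\end{proof}

Obstructions and divergence will both be detected by the interaction of two terms. Let $\beta'\ne\beta''$ be exponents with sum $\beta$, let $\gamma'\in H_{\beta'}$ and $\gamma''\in H_{\beta''}$, and consider the following equation for $\gamma\in\fs$:
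\begin{equation}\label{eq:pair}
[L_w,\gamma]\ =\ -\beta'(w)\,[\gamma',\gamma'']\qquad\text{for all }w\in\ker\beta .
\end{equation}

\begin{lemma}\label{le:pair}
Suppose that $V$ is unobstructed, and fix a norm on $\fs$. Then every equation \eqref{eq:pair} has a solution. If there are such equations with $\|\gamma'\|,\|\gamma''\|\le1$, with $\min(|\beta'|,|\beta''|)$ arbitrarily large, and with no solution of norm at most $|\beta|^{|\beta|}$, then $V$ is not free.
\end{lemma}

\begin{proof}
Add $x'\gamma'q^{\beta'}+x''\gamma''q^{\beta''}$ to any given free part. By \eqref{eq:mode}, the coefficients $\gamma_\alpha$ of the solution are polynomials in $x',x''$, and $x'^ix''^j$ occurs in $\gamma_\alpha$ only if $\alpha-i\beta'-j\beta''\in\N^r$. It follows that the coefficient $\gamma$ of $x'x''$ in $\gamma_\beta$ solves \eqref{eq:pair}. Moreover, $\gamma$ is the average of $x'x''\gamma_\beta$ over $x',x''\in\{\pm1\}$, so some choice of signs gives $\|\gamma_\beta\|\ge\|\gamma\|$.

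Now take a sequence of equations as in the statement, each with $\min(|\beta'|,|\beta''|)$ larger than the preceding $|\beta|$, and add the corresponding terms one pair at a time with such signs. The resulting free part has bounded coefficients, while $\|\gamma_\beta\|\ge|\beta|^{|\beta|}$ infinitely often.
\end{proof}

\section{Two-parameter variations}\label{sec:two}

In geometric examples the classes $T_j$ are often nef but not ample, and $\dim H_\beta$ may jump on the boundary of the orthant. For $r=2$ the polarization compensates for the failure of the hypothesis of Proposition~\ref{prop:conv}(2).

\begin{theorem}\label{th:two}
Let $V$ be a framed Frobenius module with $r=2$ and Hodge-Tate limit. Suppose that for every $w=T_2-\varepsilon T_1$ with $\varepsilon>0$,
\begin{equation}\label{eq:weakHL}
L_w^{k-1-2p}\text{ is injective on }V_{2p}\text{ whenever }2p<k.
\end{equation}
Then $V$ is free.
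\end{theorem}

\begin{proof}
We first show that \eqref{eq:weakHL}, for any $w\in V_2$, implies that
\begin{equation}\label{eq:onto}
\ad L_w:\fs\to\fp_{-2}\ \text{ is onto.}
\end{equation}
Decompose $V$ into graded Jordan blocks for $L_w$. A block running from $V_{2a}$ to $V_{2b}$ has $a+b\ge k-1$ by \eqref{eq:weakHL}, and $a+b\le k+1$ by duality. A nonzero map of degree $-4$ from a block $(a,b)$ to a block $(a',b')$ that commutes with $L_w$ would force $a'\le a-2$ and $b'\le b-2$, so there is none. By the trace pairing, $\ad L_w$ maps the endomorphisms of degree two onto those of degree four. As $\fg$ is an $\ad L_w$-stable summand of $\End V$, it maps $\fp_{-1}$ onto $\fp_{-2}$. Replacing $\gamma$ by $\gamma-L_{\gamma e}$ gives \eqref{eq:onto}.

Call an exponent \emph{mixed} if $\beta_1\beta_2\ne0$. For mixed $\beta$, \eqref{eq:mode} is solvable by \eqref{eq:onto}. For the other exponents its right side vanishes, and $\gamma_\beta=h_\beta$. So $V$ is unobstructed.

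\emph{The norms.} Put $N_j:=L_{T_j}$, and let $E$ act on $V_{2p}$ by $k-2p$. The graded Jacobson-Morozov theorem gives a homogeneous $\mathfrak{sl}_2$-triple in $\fg$ containing $N_2$, whose semisimple element $Y$ has degree zero and satisfies $[Y,N_2]=-2N_2$. An operator commuting with $N_2$ has only nonpositive $\ad Y$-weights. Hence
\[
N(\varepsilon)\ :=\ \varepsilon^{-1}\Ad(\varepsilon^{-Y/2})(N_2-\varepsilon N_1)
\]
extends continuously to $\varepsilon=0$, with $N(0)=N_2-\hat N_1$, where $\hat N_1$ is the component of $N_1$ of weight zero.

By \cite[Theorem 3.3]{CK}, if $W$ and $W'$ are the weight filtrations of $N_1+N_2$ and $N_2$, centered at zero, then $N_1^i$ induces isomorphisms $\gr^W_{j+i}\gr^{W'}_j\to\gr^W_{j-i}\gr^{W'}_j$. Here $E$ grades $W$ and $Y$ grades $W'$. So $\hat N_1$ and $E-Y$ belong to a second $\mathfrak{sl}_2$-triple, which commutes with the first because they do. It follows that $N:=N(0)$ and $E$ belong to an $\mathfrak{sl}_2$-triple, and that $\ad N$ maps $\fp_{-1}$ onto $\fp_{-2}$.

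In fact $\ad N$ maps $\fs$ onto $\fp_{-2}$, because each $v\in V_2$ is $\gamma e$ for some $\gamma\in\fp_{-1}$ commuting with $N$. For $v=Ne$ take $\gamma=N$. If $N^{k-1}v=0$, let $\tau$ send $N^je$ to $N^jv$ and vanish on the orthogonal complement of the $N^je$, and take the sum of $\tau$ and its $\CB$-adjoint.

Fix a Hilbert-Schmidt norm $\|\cdot\|$ on $\End V$. For mixed $\beta$ with $\varepsilon:=\beta_2/\beta_1\le1$ put $\|\gamma\|_\beta:=\|\Ad(\varepsilon^{-Y/2})\gamma\|$, and for $\beta_2>\beta_1$ exchange the indices. There are constants $C,c$ such that two of these norms differ by a factor at most $CR^c$ when the slopes $\beta_2/\beta_1$ differ by a factor at most $R$; slope one gives $\|\cdot\|$. Since $\ad N(\varepsilon):\fs\to\fp_{-2}$ is onto for all $\varepsilon\in[0,1]$, compactness and \eqref{eq:mode} give, for $1\le\beta_2\le\beta_1$,
\begin{equation}\label{eq:weighted}
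\|\gamma_\beta\|_\beta\ \le\ \|h_\beta\|_\beta+C\sum_{\beta'+\beta''=\beta}\varepsilon^{-1}|\beta_2'-\varepsilon\beta_1'|\ \|\gamma_{\beta'}\|_\beta\,\|\gamma_{\beta''}\|_\beta .
\end{equation}

\emph{The majorant.} For mixed $\beta$ put
\[
\rho_\beta:=\frac{|\beta|^2}{\beta_1\beta_2},\qquad M_\beta:=\binom{|\beta|}{\beta_2},\qquad\Omega_\beta:=\Bigl(\frac{M_\beta}{\rho_\beta}\Bigr)^{4c+1},\qquad b_\beta:=\frac{|\beta|\,\|\gamma_\beta\|_\beta}{\Omega_\beta}.
\]
For the other exponents put $b_\beta:=|\beta|^{c'}\|h_\beta\|$, with $c'$ large. We claim that each term of the sum in \eqref{eq:weighted}, multiplied by $|\beta|/\Omega_\beta$, is at most a constant times $b_{\beta'}b_{\beta''}$. The terms are symmetric in $\beta',\beta''$, so there are three cases.

Suppose that both are mixed, and let $\rho_*:=\max(\rho_{\beta'},\rho_{\beta''})\ge\rho_\beta$. The term is at most
\[
C\min(|\beta'|,|\beta''|)\ \rho_*^{4c+1}\,\|\gamma_{\beta'}\|_{\beta'}\|\gamma_{\beta''}\|_{\beta''}.
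\]
The ratio $M_{\beta'}M_{\beta''}/M_\beta$ is the probability that a random $\beta_2$-element subset of a set of size $|\beta|$ has $\beta_2'$ elements in a given subset of size $|\beta'|$. By Markov's inequality it is at most $|\beta'|\beta_2/(|\beta|\beta_2')\le2\rho_{\beta'}/\rho_\beta$, and likewise at most $2\rho_{\beta''}/\rho_\beta$. Hence $\Omega_{\beta'}\Omega_{\beta''}/\Omega_\beta\le(2/\rho_*)^{4c+1}$, which gives the claim.

Suppose that only $\beta''$ is mixed, and let $l:=|\beta'|$. The ratios $|\beta|/|\beta''|$ and $\rho_\beta/\rho_{\beta''}$, and the factor by which the slopes of $\beta$ and $\beta''$ differ, are at most $(1+l)^2$. Powers of $l$ are absorbed by $b_{\beta'}$. If $\beta'=(l,0)$, the coefficient in \eqref{eq:weighted} is $l$; also $M_{\beta''}\le M_\beta$, and $\|\gamma_{\beta'}\|_\beta\le C\|h_{\beta'}\|$ because $\gamma_{\beta'}$ commutes with $N_2$. If $\beta'=(0,l)$, we lose a further factor $\rho_\beta^{c+1}$, which is recovered from $M_{\beta''}/M_\beta\le\beta_2/|\beta|\le2/\rho_\beta$.

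If neither is mixed, all factors are bounded by a power of $|\beta|\le2|\beta'||\beta''|$.

The same argument applies when $\beta_2>\beta_1$. Thus \eqref{eq:majorant} holds, with $\eta_\beta$ equal to $\|h_\beta\|$ times a polynomial in $|\beta|$. Since $\Omega_\beta$ grows at most exponentially, $\Xi$ converges if $h$ does. The converse holds because the norms differ from $\|\cdot\|$ by polynomial factors.
\end{proof}

\begin{example}
Let $Z$ be a smooth ample hypersurface of dimension $k\ge3$ in $\PP^a\times\PP^b$, for instance a Calabi-Yau one. Let $V\subset H^*(Z)$ be the image of the cohomology of the product, framed by the two hyperplane classes. The Gysin map embeds $V_{2p}$ in $H^{2p+2}(\PP^a\times\PP^b)$. On the product, $T_2-\varepsilon T_1$ satisfies the Hard Lefschetz Theorem, since the ring automorphism $T_1\mapsto-T_1$ makes it ample. This gives \eqref{eq:weakHL}, so $V$ is free.
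\end{example}

\section{The symbol}\label{sec:symbol}

In this section we assume that
\begin{equation}\label{eq:sym}
\sym^pV_2\to V_{2p},\quad c\mapsto c*e,\qquad\text{is bijective whenever }2p<k .
\end{equation}
This is automatic for $k\le4$. We show that \eqref{eq:wdvv} is then equivalent to the familiar relations $Q(\Omega,\nabla^i\Omega)=0$, $i<k$, for a generator $\Omega$ of the smallest Hodge bundle.

Let $(R,\fm)$ be a finite-dimensional local $\C$-algebra with commuting derivations $\partial_u$, linear in $u\in V_2$ and preserving $\fm$, such that some $\partial_\omega$ is bijective on $\fm$. We use the truncations of $\C[[q]]$, the algebra $\C[\epsilon]/(\epsilon^2)$ with $\partial_u\epsilon=\beta(u)\epsilon$, and the tensor product of two algebras of the last kind. Put $D_u:=\partial_u+L_u$, acting on $V\otimes R$.

\begin{proposition}\label{prop:kernel}
There is a bijection, natural in $R$, between the solutions $\Xi\in\fs\otimes\fm$ of \eqref{eq:wdvv} and the elements $J\in e+\oplus_{p\ge2}V_{2p}\otimes\fm$ such that the power series
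\[
K(u)\ :=\ Q\bigl(\exp(-D_u/2)J,\ \exp(D_u/2)J\bigr)
\]
has no terms of degree less than $k$.
\end{proposition}

\begin{proof}
The Leibniz rule gives $Q(\exp(D_u)J,\exp(D_w)J)=\exp(\partial_{(u+w)/2})K(w-u)$. So the condition on $K$ says that derivatives of $J$ of orders $i$ and $j$, with respect to the $D_u$, are orthogonal whenever $i+j<k$.

Let $\Xi$ be a solution. The operators $\delta_u:G\mapsto\partial_uG+L_uG-G\theta_u$ on $\End V\otimes R$ commute. The operator $\delta_\omega$ is bijective on $\End V\otimes\fm$, since on each quotient $\fm^i/\fm^{i+1}$ it is the sum of $\partial_\omega$ and the nilpotent operator $\ad L_\omega$. So there is a unique $G\equiv1$ modulo $\fm$ with $\delta_\omega G=0$, and then $\delta_uG=0$ for all $u$. By uniqueness $G$ equals the inverse of its $Q$-adjoint, and $G-1$ raises degrees, with component of degree two equal to $\Xi$. Since $D_u\circ G=G\circ(\partial_u+\theta_u)$, the derivatives of order at most $p$ of $J:=Ge$ lie in $G(F^{k-p}\otimes R)$. Hence $J$ satisfies the condition.

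Conversely, let $J$ satisfy the condition. For $2p<k$ let $\FF_p$ be the $R$-span of its derivatives of order at most $p$. By \eqref{eq:sym} this is a free summand lifting $F^{k-p}$, and it is isotropic. For $2p\ge k$ put $\FF_p:=\FF_{k-1-p}^\perp$. The inclusion $D_u\FF_p\subset\FF_{p+1}$ holds by definition if $2p+2<k$, by the condition on $J$ for the largest $p$ with $2p<k$, and by duality for the remaining $p$. The flag $\FF$ is the image of $F$ under a unique $G\in\exp(\fg_-\otimes\fm)$, and $J=Ge$. Write $G^{-1}D_uG=\partial_u+\theta_u$ with $\theta_u\in\fg_-\otimes R$. The inclusions just proved force $\theta_u$ to have degree two. Thus $\theta_u=L_u+\partial_u\Xi$, where $\Xi$ is the component of $G$ of degree two. We have $\Xi e=0$, and \eqref{eq:wdvv} holds because the $D_u$ commute.

In the first construction, the derivatives of $Ge$ of order at most $p$ span $G(F^{k-p}\otimes R)$ for $2p<k$, by Nakayama's lemma. So the two constructions are mutually inverse.
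\end{proof}

Let $\EE$ be the space of polynomials on $V_2$ whose terms have degrees $k-2,k-4,\dots$. Since $K(-u)=(-1)^kK(u)$, the condition on $J$ is that the component of $K$ in $\EE\otimes R$ vanish. If $J=\sum J_\beta q^\beta$ with $J_0=e$, the coefficient of $q^\beta$ in $K$ is
\begin{equation}\label{eq:Kmode}
\sum_{\substack{\beta'+\beta''=\beta\\ \beta',\beta''\in\N^r}}\exp\bigl((\beta''-\beta')(u)/2\bigr)\ Q(J_{\beta'},\exp(L_u)J_{\beta''}).
\end{equation}
For $v\in V$ put $P_v(u):=\CB(e,\exp(L_u)v)$. The \emph{symbol}
\[
\sigma_\beta:\ \bigoplus_{p\ge2}V_{2p}\to\EE
\]
sends $v$ to the part of degree less than $k$ of
\[
P_v(u)\exp(\beta(u)/2)+(-1)^kP_v(-u)\exp(-\beta(u)/2).
\]
The two terms of \eqref{eq:Kmode} that involve $J_\beta$ contribute $\sigma_\beta(J_\beta)$. Proposition~\ref{prop:kernel} therefore has two consequences. Applied to $\C[\epsilon]/(\epsilon^2)$, it gives a linear isomorphism
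\begin{equation}\label{eq:H}
H_\beta\ \cong\ \ker\sigma_\beta\qquad\text{for all }\beta\in\C^r\setminus\{0\}.
\end{equation}
Applied to the truncations of $\C[[q]]$, it shows that $V$ is unobstructed if $\sigma_\beta$ is onto for every exponent.

We regard $g\in\sym V_2$ both as a differential operator $\partial_g$ on $V_2$ and as a polynomial function on $V_2^*$. Call $\beta\ne0$ \emph{resonant} if $g*e=0$ for some nonzero $g\in\sym^{k-2}(\ker\beta)$.

\begin{lemma}\label{le:onto}
Suppose that no nonzero element of $\sym V_2$ of degree less than $k-2$ annihilates $e$. If $\beta$ is not resonant, then $\sigma_\beta$ is onto.
\end{lemma}

\begin{proof}
By duality every polynomial of degree at most $k-3$ is some $P_v$. Using those of degrees $k-4,k-6,\dots$, we can prescribe all components of $\sigma_\beta(v)$ except the top one. A form $P_v$ of degree $k-3$ has $\sigma_\beta(v)=\beta P_v$, and for $v\in V_4$ we have $\sigma_\beta(v)=2P_v$. So it suffices that the restrictions to $\ker\beta$ of the $P_v$, $v\in V_4$, give all forms of degree $k-2$. This is dual to the absence of resonance.
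\end{proof}

\begin{theorem}\label{th:four}
Let $V$ be a framed Frobenius module of weight four. If $\sym^2(\ker\beta)\to V_4$ is injective for all nonzero $\beta\in\R_{\ge0}^r$, then $V$ is free on $\dim V_4-\binom r2$ functions.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:onto}, $\sigma_\beta$ is onto for all these $\beta$. Its kernel has dimension $(\dim V_4+r+1)-\bigl(\binom{r+1}2+1\bigr)$. Now apply \eqref{eq:H} and Proposition~\ref{prop:conv}.
\end{proof}

\begin{lemma}\label{le:obstruction}
Let $\beta=\beta'+\beta''$ be a sum of exponents, and let $g\in\sym^{k-2}(\ker\beta)$ satisfy $g*e=0$ and $g(\beta')\ne0$. Let $v'\in\ker\sigma_{\beta'}$ and $v''\in\ker\sigma_{\beta''}$ be such that $Q(v',\exp(L_u)v'')$ is a nonzero constant $\lambda$. Then the equation \eqref{eq:pair} for the corresponding $\gamma',\gamma''$ has no solution.
\end{lemma}

\begin{proof}
Let $R=\C[\epsilon',\epsilon'']/(\epsilon'^2,\epsilon''^2)$, with weights $\beta',\beta''$. A solution $\gamma$ would make $\gamma'\epsilon'+\gamma''\epsilon''+\gamma\epsilon'\epsilon''$ a solution of \eqref{eq:wdvv}, corresponding to some $J=e+v'\epsilon'+v''\epsilon''+v\epsilon'\epsilon''$. Restrict the coefficient of $\epsilon'\epsilon''$ in $K$ to $\ker\beta$, where $(\beta''-\beta')/2=-\beta'$. By \eqref{eq:Kmode}, the function $P_v+\lambda\exp(-\beta')$ has no terms of degree $k-2$ there. Applying $\partial_g$ at the origin gives $\CB(g*e,v)+\lambda g(-\beta')=0$, a contradiction.
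\end{proof}

\begin{example}
Some hypothesis is needed in Theorems~\ref{th:two} and~\ref{th:four}. Let $V=H^*(\PP^1\times\PP^3)\oplus\C v$, where $v$ has degree four, is annihilated by $V_2$, and has $\CB(v,v)=1$. If $x,y$ are the hyperplane classes, with $x^2=0$, frame $V$ by $x+y$ and $2x+y$. Lemma~\ref{le:obstruction} applies with $\beta'=(1,0)$, $\beta''=(0,1)$, $g=x^2$ and $v'=v''=v$. So $V$ is obstructed, by Lemma~\ref{le:pair}.
\end{example}

\section{General Frobenius algebras}\label{sec:general}

Let $\kappa$ be a form of degree $k$ on $V_2=\C^r$, and put $m:=\lfloor k/2\rfloor$. Suppose that $\partial_c\kappa\ne0$ for all nonzero $c\in\sym^mV_2$; following \cite{I}, we say that $\kappa$ is \emph{compressed}. Then
\[
V(\kappa):=\sym V_2/\{c:\partial_c\kappa=0\},\qquad\CB(a,b):=(\partial_{ab}\kappa)(0),
\]
is a Frobenius module satisfying \eqref{eq:sym}. For $v=c*e$ we have $P_v=\partial_c\kappa$. Thus $v\mapsto P_v$ is injective, and its image contains all polynomials of degree at most $m$. We call a real compressed form \emph{framed} if the standard basis and the natural real structure are a framing of $V(\kappa)$.

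For all $k$ and $r$, the framed forms contain a nonempty open set of real forms. For $k=2m$, take the $m$-th power of a Lorentzian quadratic form; this gives the algebra studied in \cite{V}. It is the space of harmonic tensors in $\sym^mU$, where $U$ is a polarized module of weight two, so it is compressed and is polarized by a timelike class $\omega$. The derivative of this form along $\omega$ is compressed of degree $2m-1$, and its algebra is polarized by $\omega$, by the Lefschetz decomposition. Since polarization is an open condition on the compressed form and on the class, any real basis close to $\omega$ frames all nearby forms.

A property holds for \emph{very general} $\kappa$ if it holds outside a countable union of proper algebraic subsets.

\begin{theorem}\label{th:main}
Let $k\ge3$ and $r\ge1$, let $\kappa$ be a very general framed form, and consider the corresponding entry of the table \eqref{eq:table}.
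\begin{enumerate}
\item If the entry is a number $d$ without an asterisk, then $V(\kappa)$ is free on $d$ functions. Thus the variations with this module correspond to the $d$-tuples of arbitrary convergent power series vanishing at the origin.
\item If it is $d^*$, that is, if $r=3$ and $k\in\{6,7\}$, then $V(\kappa)$ is unobstructed and $\dim H_\beta=d$ for all exponents. However, the forms for which $V(\kappa)$ is not free are residual in a nonempty open set of framed forms.
\item If it is a dash, then $V(\kappa)$ is obstructed. This holds for every framed form.
\end{enumerate}
If $k=2m+1$, $r\ge3$ and $d=1$, the Hessians of the quantum potentials are exactly the operators $\Xi_f$, for $f\in\C\{q\}$ with $f(0)=0$, which vanish on $V_{2p}$ for $p\ne m$ and satisfy
\begin{equation}\label{eq:prepotential}
\CB(\Xi_f\,a,b)=\partial_{ab}f\qquad\text{for }a,b\in V_{2m}=\sym^mV_2 .
\end{equation}
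The Yukawa coupling is then $\CB(\theta_u^ke,e)=\partial_u^k(\kappa+f)$, and it determines the variation.
\end{theorem}

The kernel of the symbol is controlled by the classical bound on the order of a Pad\'e approximant to the exponential.

\begin{lemma}\label{le:pade}
Let $0\ne v\in\ker\sigma_\beta$, and let $k-a$ be the degree of $P_v$. Then $2a\le k+1$, and the top homogeneous part of $P_v$ is divisible by $\beta^{a-1}$. In particular, if $k=2m+1$, the $v\in\ker\sigma_\beta$ with $\deg P_v\le m$ form a space of dimension at most one.
\end{lemma}

\begin{proof}
Choose linear coordinates $(t,y)$ on $V_2$ with $t=\beta/2$, and write $P_v=\sum_\mu p_\mu(t)y^\mu$. Each function $p_\mu(t)e^t\pm p_\mu(-t)e^{-t}$, with the sign $(-1)^{k-|\mu|}$, vanishes at $0$ to order at least $k-|\mu|$. If $p_\mu\ne0$ has degree $s$, this function is a nonzero solution of a linear differential equation of order $2s+2$ with constant coefficients. Therefore
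\[
k-|\mu|\ \le\ 2s+1\ \le\ 2(k-a-|\mu|)+1,
\]
so $0\le|\mu|\le k+1-2a$. Each monomial of degree $k-a$ in $P_v$ thus contains $t^{a-1}$. If $k=2m+1$ and $\deg P_v\le m$, then $a=m+1$, and the top part of $P_v$ is a nonzero multiple of $t^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $s_j:=\dim\sym^j\C^r$. In the dimension counts we use that, for nonzero $c\in\sym^aV_2$, the operator $\partial_c$ maps the forms of degree $k$ onto those of degree $k-a$.

\emph{Step 1: $r\le2$ or $k=4$.} For $r=1$ there are no equations, and $\dim\fs=\lfloor(k-1)/2\rfloor$. For $k=4$ apply Theorem~\ref{th:four}, with $V_4=\sym^2V_2$.

Let $r=2$. If \eqref{eq:weakHL} fails for some complex $w\ne0$, then $cw^{k-1-2p}$ annihilates $\kappa$ for some nonzero $c$ of degree $p$. The pair $([c],[w])$ depends on $p+1$ parameters and imposes $p+2$ conditions on $\kappa$. So for general $\kappa$, \eqref{eq:onto} holds for all $w\ne0$. By \eqref{eq:mode} and Proposition~\ref{prop:conv}, the module is free on $\dim\fp_{-1}-2-\dim\fp_{-2}$ functions. Under the $\mathfrak{sl}_2$ of a polarizing class, $V$ is the sum of the irreducible modules of highest weights $k,k-2,\dots$, each occurring once, and $\dim\fp_{-1}-\dim\fp_{-2}$ is the multiplicity of the adjoint representation in $\fg$. Each nontrivial summand of $V$ contributes one copy, as does each pair of consecutive summands. The total is $k$.

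\emph{Step 2: odd weight with $r\ge3$ and $d=1$.} Fix $\beta\ne0$ and $2\le a\le m$, and put $b:=k+1-2a\ge2$. For each point $[c]$ of the projective space of $\sym^aV_2$, the divisibility of $\partial_c\kappa$ by $\beta^{a-1}$ imposes $s_{a+b-1}-s_b$ conditions on $\kappa$. So it occurs for no $c$ when $\kappa$ is general, provided that
\begin{equation}\label{eq:count}
s_{a+b-1}-s_a-s_b\ \ge\ 0 .
\end{equation}
The left side is nondecreasing in $a$ and $b$, and equals $r(r+1)(r-4)/6$ for $a=b=2$. Hence \eqref{eq:count} holds for $r\ge4$. For $r=3$ the left side is $(a-1)(k-2a)-3$, which is nonnegative for $k\ge9$. For $k=3$ there is no such $a$. By Lemma~\ref{le:pade} and \eqref{eq:H}, a very general $\kappa$ therefore has $\dim H_\beta\le1$ for every exponent.

On the other hand, every $\Xi_f$ solves \eqref{eq:wdvv}. Indeed, the product of two of its derivatives is zero. Also $\CB((\partial_w\Xi_f)L_ua,b)=\partial_{wuab}f$ is symmetric in $u$ and $w$, for $a\in V_{2m-2}$ and $b\in V_{2m}$; by adjunction, so is $[L_u,\partial_w\Xi_f]$. Taking $f=q^\beta$ shows that $H_\beta$ is spanned by $q^{-\beta}\Xi_{q^\beta}$. Thus the $\Xi_f$, with $f$ formal, are all the possible free parts, and each is its own free part. They are therefore all the formal solutions. Clearly $\Xi_f$ converges if and only if $f$ does, and the formula for the Yukawa coupling follows from \eqref{eq:prepotential}.

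\emph{Step 3: $r=3$ and $5\le k\le7$.} The source and target of $\sigma_\beta$ have dimensions $(16,13)$, $(26,22)$ and $(36,34)$, respectively. So $\dim H_\beta\ge d$ always, with equality exactly when $\sigma_\beta$ is onto.

For $k=5$ and $k=6$, Lemma~\ref{le:onto} applies. A resonance $g$ at a given $\beta$ depends on $k-2$ projective parameters and imposes $s_2=6$ conditions on $\kappa$. If $k=5$ we may let $[\beta]\in\PP^2$ vary as well, so a general $\kappa$ has no resonance at all, and Proposition~\ref{prop:conv} completes the proof of (1). If $k=6$, a given $\beta$ is not resonant for general $\kappa$.

Let $k=7$ and fix $\beta$. Since \eqref{eq:count} holds for $a=2$, a general $\kappa$ has $\deg P_v\le4$ on $\ker\sigma_\beta$. Consider the pairs $([c],\kappa)$, with $c$ a cubic and $\partial_c\kappa$ divisible by $\beta^2$. They form a vector bundle over $\PP^9$ whose fibers have codimension nine, so the total space is irreducible and has the dimension of the space of forms. It maps onto that space, since there are nine linear equations in ten unknowns. Hence for general $\kappa$ the cubic $c$ is unique up to scale, and it is irreducible. Lemma~\ref{le:pade} now gives $\dim\ker\sigma_\beta\le2$. So $\sigma_\beta$ is onto, and its kernel contains a vector whose component of lowest degree is $c*e\in V_6$.

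This proves the first assertion of (2).

\emph{Step 4: obstructions.} Let $k=2m$. For any $\beta\ne0$, the polynomials in $\beta$ of degree at most $m$ form a space of dimension $m+1$, on which $\sigma_\beta$ imposes $m$ conditions. By Lemma~\ref{le:pade}, there is thus $v_\beta\in\ker\sigma_\beta$ such that $P_{v_\beta}$ has top part $\beta^m/m!$. Its component of lowest degree is $\sum_ia_i(\beta)a^i\in V_{2m}$, where $a_i$ and $a^i$ are $\CB$-dual bases of $\sym^mV_2$. Hence
\[
Q(v_{\beta'},\exp(L_u)v_{\beta''})\ =\ (-1)^m\sum_ia_i(\beta')\,a^i(\beta'').
\]
Put $\beta''=\beta-\beta'$. As a polynomial in $\beta'$, the right side has top part $\sum a_ia^i$. This is nonzero, because as a differential operator it sends $\kappa$ to $s_m$.

Now let $\beta$ have positive rational entries and be resonant, with $g*e=0$. For a general rational $\beta'$ such that $\beta'$ and $\beta-\beta'$ have positive entries, the pairing above and $g(\beta')$ are both nonzero. After multiplying $\beta'$ and $\beta''$ by a common denominator, Lemma~\ref{le:obstruction} gives an unsolvable equation \eqref{eq:pair}.

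If $r=3$ and $k\ge8$, or if $r\ge4$ and $k\ge6$, then
\[
\dim\sym^{k-2}(\ker\beta)=\binom{k+r-4}{r-2}\ >\ \binom{r+1}2=\dim V_{2k-4},
\]
so every $\beta$ is resonant. With Lemma~\ref{le:pair} this proves (3).

For later use, let $(r,k)=(3,7)$, and suppose that the conclusions of Step 3 hold for $\kappa$ and a general linear form. This condition on $\kappa$ is $GL_3$-invariant and holds for general $\kappa$. A resonant $\beta$ with positive rational entries again gives an unsolvable equation \eqref{eq:pair}. Indeed, for general $\beta'$ take $v'\in\ker\sigma_{\beta'}$ with lowest component $c*e$ as in Step 3. Take a nonzero $v''\in\ker\sigma_{\beta''}$ with $P_{v''}$ a cubic polynomial in $\beta''$; it exists because there are four coefficients and three conditions. Then $Q(v',\exp(L_u)v'')$ is a nonzero constant times $c(\beta-\beta')$. The irreducible cubic $c$ depends only on the line through $\beta'$, and it does not vanish on the plane spanned by $\beta$ and $\beta'$. So $c(\beta-\beta')\ne0$ for general $\beta'$, and Lemma~\ref{le:obstruction} applies.

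\emph{Step 5: divergence.} Let $r=3$ and $k\in\{6,7\}$. We first show that every real compressed form has a real resonant direction. Let $S$ be the real plane bundle over $\R\PP^2$ with fiber $\ker\beta$. Its first Stiefel-Whitney class is the generator $x$ of the cohomology modulo two. Without resonance, $\sym^{k-2}S$ would embed in the trivial bundle of rank six. For $k=7$ it would be trivial, whereas $w_1(\sym^5S)=x$. For $k=6$ the quotient would be a line bundle with total class $w(\sym^4S)^{-1}=(1+x)^{-2}=1+x^2$, which is impossible.

Take a ball of real compressed forms and an open convex cone of classes polarizing all of them. Every nonzero real linear form has constant sign on some basis in this cone. So $\R\PP^2$ is covered by finitely many compact sets, each contained in the projectivized open orthant of one such basis. The forms having a resonance in a given compact set are closed, and these closed sets cover the ball, so one of them has interior points. We obtain a nonempty open set $\UU$ of framed forms, each having a resonant $\beta\in\R^3_{>0}$.

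Every nonempty open subset of $\UU$ contains a form for which the conclusions of Step 3 hold for general $\beta$. Moving it by an element of $GL_3(\R)$ near the identity, we get such a form $\kappa_0$ with a rational resonant direction in the open orthant. Step 4 gives an unsolvable equation \eqref{eq:pair} for $\kappa_0$. We may assume that $\sigma_{\beta'}$ and $\sigma_{\beta''}$ are onto and, by scaling, that $\|\gamma'\|,\|\gamma''\|<1$ and $|\beta'|,|\beta''|\ge l$ for any given $l$. The spaces $H_{\beta'}$ and $H_{\beta''}$ have the minimal dimension $d$, so $\gamma'$ and $\gamma''$ extend continuously to nearby forms; here the norm on $\fs$ is chosen to vary continuously with $\kappa$. By compactness, for all $\kappa$ near $\kappa_0$ the equation has no solution of norm at most $|\beta|^{|\beta|}$.

For each $l$ this gives a dense open subset of $\UU$. On the intersection of these sets, Lemma~\ref{le:pair} shows that $V(\kappa)$ is not free. This completes the proof of (2).
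\end{proof}

\begin{remark}
In Step 2 we may let $[\beta]$ vary in $\PP^{r-1}$ whenever the left side of \eqref{eq:count} is at least $r-1$. This fails only for $(r,k)=(4,5)$, $(3,9)$ and $(3,11)$. Apart from these three pairs, Theorem~\ref{th:main}(1) therefore holds outside a single proper algebraic subset, and so for a dense set of rational framed forms.
\end{remark}

\end{document}
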